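\documentclass[10pt,letterpaper]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=1pt,topsep=3pt,label=\textup{(\roman*)}}
\setlist[itemize]{itemsep=1pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}[1]{\mathfrak T_{#1}}
\newcommand{\hP}{\widehat P}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{The Toroidal Obstructions with No $K_5$ Minor, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ulrigg recently found the $74$ forbidden minors for the torus that have no $K_5$ minor. His proof reduces the problem to about thirty computer enumerations. We prove the same theorem without a computer. The bridges at a small cut divide the torus into regions whose total area is fixed by Euler's formula, and this accounts for $50$ of the graphs. Every other obstruction comes from a three-connected plane graph by replacing some triangular faces with copies of $K_{2,3}$. With two simple kinds of exception, such a graph is toroidal exactly when two faces contain all vertices of these triangles. The minimal failures of this condition are the remaining $24$ graphs.
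\end{abstract}

\section{Introduction}

The forbidden minors for the plane are $K_5$ and $K_{3,3}$~\cite{Wag}. Every surface has a finite list of forbidden minors~\cite{RS}, but the only other list that is known is the one for the projective plane~\cite{Arc}. For the torus, Myrvold and Woodcock~\cite{MW} have gathered more than $17{,}000$ graphs. Complete answers exist for some classes. Gagarin, Myrvold and Chambers~\cite{GMC} treated the graphs with no $K_{3,3}$ minor, and Mohar and \v Skoda~\cite{MS} those of connectivity two. In November 2026, Ulrigg~\cite{Ulr} settled the graphs with no $K_5$ minor.

\begin{theorem}[Ulrigg]\label{main}
A graph with no $K_5$ minor is a forbidden minor for the torus if and only if it is isomorphic to one of the graphs $\T1,\dots,\T{74}$ in Tables~\ref{tab1} and~\ref{tab2}.
\end{theorem}

The proof in~\cite{Ulr} fixes two copies of $K_{2,3}$ in an obstruction and bounds the sizes of the bridges attached to them. It then relies on tables of rotation systems, enumerations of several hundred thousand candidates, genus computations, three SAT certificates and the classification in~\cite{MS}. We know of no other proof. The proof given here needs none of these. Beyond standard facts about graphs and surfaces~\cite{MT}, it uses only the additivity of genus over blocks~\cite{BHKY} and a theorem of Halin (Theorem~\ref{halin}). It is still a case analysis, but the cases concern at most four triangles in a plane graph.

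Several ideas come from earlier work. The list itself, the use of Halin's theorem to find copies of $K_{2,3}$, the graphs $T,S,Q$ below, and the division into cases by how triples intersect are from~\cite{Ulr}. Alternating drawings and the criterion for two-cuts are due to Decker, Glover and Huneke~\cite{DGH} and are central in~\cite{MS}; Stahl~\cite{Sta} studied the genus of unions over three vertices. Lemma~\ref{frame} is a form of Wagner's decomposition~\cite{Wag}. Our use of the intersection form modulo two follows Fulek and Kyn\v cl~\cite{FK}, and our covers resemble the toroidal crowns of~\cite{GLL}. The main change from~\cite{Ulr} is that we decompose the whole graph at once, so that toroidality can be read from the faces of one plane graph.

Section~\ref{sec:draw} constructs the embeddings that we need, and Section~\ref{sec:non} shows that the listed graphs are not toroidal. Sections~\ref{sec:conn} and~\ref{sec:heavy} reduce an unlisted obstruction to a plane graph with marked triangles. Sections~\ref{sec:two}--\ref{sec:none} rule this out, and Section~\ref{sec:end} shows that the listed graphs are minimal.

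The tables use the following notation. A word of two letters is an edge. A longer word is a new vertex adjacent to those letters, and an exponent gives the number of such vertices. Commas denote unions. Thus $(xyz)^7$ is $K_{3,7}$. We name nine graphs with roots among $x,y,z$; the roots may be permuted, and each copy has its own vertices $u,v$.
\[
\begin{array}{lll}
\kappa_{xy}=(xyu)^3 & \lambda_{xy}=(xuv)^2,uy,vy & \mu_{xy}=(xuv)^2,uvy\\
T_z=(xyu)^2,uz & S_{xy}=(xyu)^2,xuz & Q_x=(xuv)^2,uy,vz\\
\alpha_z=(xyu)^2,xyuz\quad & \beta_{xy}=(xuv)^2,uy,vy,vz\quad & \gamma_z=(xyu)^2,xuz,yuz
\end{array}
\]
Here $\lambda_{xy}$ is $K_{3,3}$ minus the edge $xy$, and $\mu_{xy}$ is $\lambda_{xw}$ with an edge $wy$. We drop the subscript $xy$ from $\kappa,\lambda,\mu$. The numbering is that of~\cite{Ulr}, whose graph6 strings we have decoded into this notation.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}rl@{\qquad}rl@{\qquad}rl@{}}
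\toprule
$i$&$\T i$&$i$&$\T i$&$i$&$\T i$\\
\midrule
25&two disjoint $K_{3,3}$&1&$(xyz)^7$&37&$xyz,\beta_{xy},\gamma_z$\\
8&two $K_{3,3}$ sharing a vertex&2&$(xyz)^4,\alpha_z$&74&$xyz,\gamma_z,\gamma_z$\\
3&$\mu,\kappa$&7&$(xyz)^4,\beta_{xy}$&32&$xyz,\gamma_z,Q_z$\\
6&$\mu,\lambda,xy$&16&$(xyz)^4,\gamma_z$&33&$xyz,\gamma_z,S_{zx}$\\
42&$\kappa,\kappa,\kappa$&5&$(xyz)^3,(uvw)^2,ux,vy,wz$&17&$T_z,T_z,T_z,xz,yz$\\
50&$\kappa,\kappa,\lambda$&9&$(xyz)^3,(xyu)^3,(xzu)^2$&56&$T_z,T_z,Q_x,yz$\\
71&$\kappa,\lambda,\lambda$&10&$(xyz)^3,(xyu)^2,(xzu)^2,yzu$&34&$T_z,T_z,S_{xz},yz$\\
65&$\lambda,\lambda,\lambda$&11&$(xyz)^3,(xyu)^2,(xzv)^2,uv,vy$&72&$T_z,S_{xz},S_{xz},yz$\\
13, 12&$*,(xyz)^5$&15&$(xyz)^3,(xuv)^2,(yzv)^2,uy$&63&$T_z,Q_x,Q_y$\\
47, 46&$*,(xyz)^2,\alpha_z$&18&$(xyz)^3,(xuv)^2,(xvz)^2,uy,vy$&67&$T_z,Q_x,S_{yz}$\\
36, 27&$*,(xyz)^2,\beta_{xy}$&19&$xyz,\alpha_z,\alpha_z$&49&$T_z,S_{xz},S_{yz}$\\
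62, 64&$*,(xyz)^2,\gamma_z$&14&$xyz,\alpha_z,\beta_{xy}$&69&$T_x,Q_x,Q_x$\\
28, 31&$*,T_x,T_y$&24&$xyz,\alpha_z,\gamma_z$&68&$T_x,Q_x,S_{xy}$\\
60, 44&$*,T_y,T_y,yz$&20&$xyz,\beta_{xy},\beta_{xy}$&73&$T_x,S_{xy},S_{xy}$\\
&&21&$xyz,\beta_{xy},\beta_{yx}$&70&$T_x,S_{xy},S_{xz}$\\
\bottomrule
\end{tabular}
\caption{The graphs of Sections~\ref{sec:conn} and~\ref{sec:heavy}. The symbol $*$ is $\kappa$ for the first index and $\lambda$ for the second.}\label{tab1}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lrll@{}}
\toprule
Triangles&$i$&Rest of $\T i$&Faces with at least three terminals\\
\midrule
$x_1x_2x_3,\ y_1y_2y_3$&4&$x_1y_1y_2y_3,x_2y_2,x_3y_3$&$x_2x_3y_2y_3,\ x_1x_2y_2,\ x_1x_3y_3$\\
&43&$x_1y_1y_2,x_2y_2y_3,x_3y_3y_1$&$x_1x_2y_2,\ x_2x_3y_3,\ x_3x_1y_1$\\
&61&$x_1y_1y_2,x_3y_1y_3,x_1x_3y_1,x_2y_2,x_2y_3$&$x_1x_2y_2,\ x_2y_2y_3,\ x_2x_3y_3$\\
\addlinespace
$abc,\ ade$&35&$acd,abe,bcd,bde$&none\\
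&55&$acd,abe,ub,uc,uv,vd,ve$&none\\
\addlinespace
$abc,\ ade,\ abe$&22&$abcde$&none\\
&26&$acd,bcde$&none\\
$abc,\ ade,\ aex$&30&$acd,bd,be,bx$&$bcd,\ bde,\ bex,\ abx$\\
&39&$abcd,be,bx$&$bde,\ bex,\ abx$\\
&57&$acde,be,bx$&$bce,\ bex,\ abx$\\
&52&$acd,cde,be,bx$&$bce,\ bex,\ abx$\\
&51&$acd,abx,be,ce$&$bce,\ cde,\ bex$\\
&53&$cde,bex$&$bce,\ acd,\ abx$\\
&40&$cdex,bx$&$bcx,\ acd,\ abx$\\
$abc,\ ade,\ axy$&59&$cd,ce,ex,ey,bx$&$bcex,\ cde,\ exy,\ acd,\ aey,\ abx$\\
\addlinespace
$a'bc,\ ab'c,\ abc'$&54&$a'b'c'$&$abc,\ a'b'c,\ ab'c',\ a'bc'$\\
&23&$a'b',b'c',bb'$&$abc,\ a'b'c,\ ab'c',\ a'bb',\ bb'c'$\\
&29&$a'b',b'c',a'c',abc$&$a'b'c',\ a'b'c,\ ab'c',\ a'bc'$\\
&41&$aa',b'c'c$&$aa'b,\ aa'c,\ ab'c',\ bcc'$\\
\addlinespace
$x_1x_2x_3,\ sty,\ stz$&48&$sx_1,sx_2,sx_3,tx_3,yx_3,zx_2$&$tzx_2x_3,\ tyx_3,\ syx_3,\ sx_1x_3,\ sx_1x_2,\ szx_2$\\
&66&$syx_1,sx_2,tx_3,yx_3,zx_2$&$tzx_2x_3,\ tyx_3,\ yx_1x_3,\ sx_1x_2,\ szx_2$\\
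$xx_1x_2,\ yy_1y_2,\ xyz$&38&$zy_1,x_1y_1,x_2y_2,xy_2$&$xzx_1y_1,\ x_1x_2y_1y_2,\ yzy_1,\ xx_2y_2,\ xyy_2$\\
&45&$zy_1,x_1y_1,x_1y_2,x_1y,x_2y$&$xzx_1y_1,\ yzy_1,\ x_1y_1y_2,\ x_1yy_2,\ x_1x_2y,\ xx_2y$\\
&58&$zy_1,xy_1,x_1y_2,x_1y,x_2y$&$xx_1y_1y_2,\ xzy_1,\ yzy_1,\ x_1yy_2,\ x_1x_2y,\ xx_2y$\\
\bottomrule
\end{tabular}
\caption{The graphs of Sections~\ref{sec:two}--\ref{sec:none}. A triangle $abc$ in the first column contributes $(abc)^2$. The last column lists the terminals on faces of the marked graph (Section~\ref{sec:marked}).}\label{tab2}
\end{table}

\section{Preliminaries and basic reductions}

An \emph{obstruction} is a forbidden minor for the torus that has no $K_5$ minor. A \emph{bridge} on a vertex set $X$ is an edge inside $X$, or a component of the complement of $X$ together with its edges to $X$. Its vertices in $X$ are its \emph{attachments}. A graph with roots \emph{contains} another if it has it as a minor with the roots fixed. A \emph{star} is a bridge $xyz$ with one interior vertex, and the centers of two stars with the same attachments are \emph{twins}.

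A bridge with two or three attachments is \emph{flat} if it stays planar when its attachments are made pairwise adjacent. It can then be drawn in place of an edge or a star, so in an obstruction it is an edge or a star. An edge between two neighbors of a vertex of degree three is \emph{redundant}, since it can be drawn beside the path through that vertex. An obstruction has no redundant edge.

A \emph{triple} of a graph is a set of three vertices whose deletion leaves at least three components. The graph $V_8$ is an eight-cycle with its four long diagonals.

\begin{theorem}[{Halin~\cite{Hal}; see~\cite[Theorem~7]{KLO}}]\label{halin}
A three-connected nonplanar graph with no $K_5$ minor is $V_8$ or has a triple.
\end{theorem}

\subsection{Marked graphs}\label{sec:marked}

A \emph{marked graph} is a plane graph $P$ in which some triangular faces are marked. The vertices of these triangles are the \emph{terminals}. An edge shared by two marked triangles is doubled, so that a digon lies between them. From now on, \emph{face} means unmarked face, digons included. We obtain $\hP$ by replacing the edges of each marked triangle $xyz$ with $(xyz)^2$. Since $(xyz)^2$ contains a triangle, the edges of a marked triangle may be used in forming a minor of $\hP$ if we give up its twins.

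If $X=xyz$ is marked, its face \emph{opposite} $x$ is the face on the edge $yz$. The rest of the boundary of that face is its \emph{rim}. For a digon we route the rim through a twin of the neighboring triangle, so a rim always has an interior vertex.

We use the following facts about a three-connected $P$ without comment. Deleting the vertices of a marked triangle leaves a connected graph adjacent to all three. Two vertices of a marked triangle lie on just one face, which misses the third. Two faces meet in at most a vertex or an edge. The faces and triangles at a vertex are bounded by a cycle, its \emph{link}. Two vertices of a cycle lie on a common face inside it unless a path inside it separates them. Any two triangles are linked by three disjoint paths.

\begin{lemma}\label{frame}
Let $H\ne V_8$ be three-connected with no $K_5$ minor, and let $A$ be a clique contained in no triple. There is a three-connected marked graph $P\supseteq A$ from which $H$ arises by attaching to each marked triangle at least two bridges with three attachments, and deleting some edges of these triangles.
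\end{lemma}
\begin{proof}
If $H$ is planar, take $P=H$. Otherwise choose a triple $Y$ for which the component of $H-Y$ meeting $A$ is smallest. Replace the other components by a triangle on $Y$. The result $H'$ is a three-connected minor of $H$, and its triples are triples of $H$. Apply induction to $H'$. The triangle $Y$ lies in the resulting $P$ by the choice of $Y$. Since $H'-Y$ is connected, $Y$ bounds an unmarked face of $P$. Mark it.
\end{proof}

Let $B$ be a bridge with three attachments on a triple $X$ of such a graph $H$. Adding a triangle on $X$ to $B$ gives a three-connected minor of $H$. Apply the lemma with $A=X$, and mark the face $X$ as well. We call the result the \emph{frame} of $B$. If $B$ is not flat, its frame has another marked triangle $Y$, and contracting three disjoint paths turns stars on $Y$ into stars on $X$. In particular, \emph{a nonflat bridge contains two stars}.

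\begin{lemma}\label{pair}
Let $X=xyz$ and $Y$ be marked in a three-connected $P$, and let $B$ be $\hP$ without the twins of $X$.
\begin{enumerate}
\item If $X\cap Y=\{x\}$, then $B$ contains $Q_x$. If the face of $Y$ opposite $x$ contains $y$ but not $z$, then $B$ contains $\beta_{xy}$. If it contains neither, then $B-z$ contains $\mu_{xy}$ or $B-y$ contains $\mu_{xz}$.
\item If $Y=xyu$, then $B$ contains $T_z$. If the face on $xu$ misses $z$, then $B$ contains $S_{xy}$. If the face on $yu$ also misses $z$, then $B$ contains $\alpha_z$ or $\gamma_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $Y=xuv$, where the link of $x$ visits $y,u,v,z$ in order. It supplies the edges $uy,vz$. In the second case the rim supplies $vy$. In the third, contract the interior of the rim and join it to $y$ or $z$ by a shortest path avoiding $Y$.

(ii) A path from $u$ to $z$ avoids $x,y$. If a rim misses $z$, its interior lies in a component of $\hP-\{x,y,z,u\}$, and this component is adjacent to $z$. Two such rims lie in one component or in two.
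\end{proof}

\section{Drawings on the torus}\label{sec:draw}

\subsection{Polygons}\label{sec:poly}

A rooted graph \emph{fits} a polygon with labeled corners if it can be drawn in the polygon so that each edge at a root ends at a corner with that label. We call $xyxz$ the \emph{$x$-quadrilateral} and $xyxyz$ the \emph{$z$-pentagon}. Cutting the sphere along the path $yxz$ shows that $B$ fits the $x$-quadrilateral if and only if $B+xy+xz$ is planar. A graph with roots $x,y$ is \emph{alternating} if it fits $xyxy$. Both $\kappa$ and $\lambda$ are alternating.

Two copies of $xyxy$ form a torus. So the union of two alternating graphs and the edge $xy$ is toroidal. Two planar graphs that share only $x$ and $y$ can be drawn in two annuli, so their union is toroidal too.

Next label the corners of a hexagon alternately $x,y$, join them to a center $z$, and identify opposite sides. This divides the torus into six triangles $xyz$. They can be grouped in the following ways.
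\begin{enumerate}[label=(D\arabic*)]
\item Three $x$-quadrilaterals, or an $x$-, a $y$- and a $z$-quadrilateral. Each splits into two triangles.
\item Two $z$-pentagons, the halves of the hexagon. Each splits into a triangle and an $x$- or a $y$-quadrilateral, as we choose.
\item A hexagon $xyzxyz$, formed by one triangle and its three neighbors, and two triangles.
\end{enumerate}
Edges between $x,y,z$ can be drawn along the sides, except for $yz$ when there are three $x$-quadrilaterals. In the same way, a center $z$ divides $xyxy$ into four triangles. These can be grouped into two $x$-quadrilaterals, two $y$-quadrilaterals, or a $z$-pentagon and a triangle.

\subsection{Covers and crosses}

\begin{lemma}\label{oneface}
If one face of a marked graph $P$ contains all terminals, then $P\cup\hP$ is planar.
\end{lemma}
\begin{proof}
Join a point of that face to the vertices of a marked triangle $Y$. This divides the rest of $P$ into three parts, each meeting $Y$ in two vertices. Add to each part its edge of $Y$ and apply induction. Then $P\cup\hP$ arises by gluing planar graphs along edges to the planar graph formed by $Y$ and its twins.
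\end{proof}

Suppose that some marked triangles contain $x$ and have the same face $F$ opposite $x$. Walk around $F$ from a vertex $w$, and let $b$ and $c$ be the first and last ends of their edges on $F$. The edges $xb,xc$ and a curve from $b$ to $c$ in $F$ cut off a disk containing the triangles. We call it the \emph{fan} of $F$. By Lemma~\ref{oneface}, the fan with its twins fits the quadrilateral $xbxc$. In the next two proofs some named vertices may coincide, which only pinches the drawings.

\begin{lemma}\label{chain}
\begin{enumerate}
\item If all marked triangles of $P$ contain $x$ and have the same face $F$ opposite $x$, and $xy$ is an edge with $y\in F$, then $\hP-xy$ is alternating.
\item Suppose instead that $X=xyz$ is marked and that the hypothesis holds for the other marked triangles. Then $\hP$ without the twins of $X$ fits the $z$-pentagon. If $z\in F$, it fits the $x$-quadrilateral.
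\end{enumerate}
\end{lemma}
\begin{proof}
Remove the fan of $F$, taking $w=y$. Cut what remains from $x$ to $y$ twice, once through the new face and once along the edge $xy$. This leaves triangles $xby$ and $xcy$. Gluing them to opposite sides of $xbxc$ gives $xyxy$. For (ii), lead the second cut past $z$ through $X$. If $z\in F$, delete $yz$ and use Lemma~\ref{oneface}.
\end{proof}

A \emph{cover} of a family of marked triangles is a pair of faces such that each triangle has an edge on one and its third vertex on the other. In a three-connected graph this says just that \emph{the two faces contain all vertices of the triangles}. The family has a \emph{cross} if its members share a vertex $a$, and have at most two faces opposite $a$, which meet. The \emph{tetrahedron} is $K_4$ with all four triangles marked.

\begin{lemma}\label{suff}
If the marked triangles of $P$ have a cover or a cross, or $P$ is the tetrahedron, then $\hP$ is toroidal.
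\end{lemma}
\begin{proof}
Let $F,F'$ be a cover, and let $X=xyz$ be marked with $yz$ on $F$ and $x$ on $F'$. Delete $yz$ and split $x$ into $x_1,x_2$ so that $F,X,F'$ merge. By Lemma~\ref{oneface}, the graph stays planar when we add the twins of the other triangles. Slit the sphere along $x_1y$ and $x_2z$. The resulting annulus is the complement of an $x$-quadrilateral in the torus, and that quadrilateral holds the twins of $X$.

A cross with one face gives a cover. So let its faces $F\ne F'$ meet at $w$. Remove their fans $abac$ and $adae$, and cut what remains from $a$ to $w$ through both new faces. With suitable names this leaves quadrilaterals $abwe$ and $acwd$. View the torus as a square with vertical sides $w,b,c,w$ and horizontal sides $w,e,d,w$. Joining a center $a$ to the copies of $b,c,d,e$ produces all four quadrilaterals.

For the tetrahedron, use (D3) and put the fourth vertex at the center of the hexagon.
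\end{proof}

\section{The listed graphs are not toroidal}\label{sec:non}

\subsection{Area}

Let a graph be embedded in the torus. Let $X$ be a set of two or three vertices, each lying in at least two bridges on $X$. Remove small disks around $X$, thicken the bridges, and add each remaining component of the surface to an adjacent thickened bridge. Every bridge now lies in its own connected \emph{region}. The boundary of a region consists of \emph{corners}, which are arcs of the small circles, and \emph{sides}, each shared with a different region. The \emph{area} of a region $R$ with $n$ corners is $n-2\chi(R)$.

\begin{lemma}\label{area}
The areas sum to $2|X|$. An edge has area at least $0$, a bridge with three attachments at least $1$, and a nonflat bridge at least $2$. If a nonflat bridge has area $2$, its region is a quadrilateral such as $xyxz$ when it has three attachments. When it has two, the region is $xyxy$ or an annulus with one corner on each boundary circle.
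\end{lemma}
\begin{proof}
A region with $n$ corners has $n$ sides that are arcs, and each of these is counted twice. Hence $\sum(\chi(R)-n/2)=-|X|$. Each attachment gives a corner. A disk has area $n-2$, an annulus has area $n$, and other regions have more. In the regions of area at most two that are not listed, the attachments can be made pairwise adjacent without crossings.
\end{proof}

\begin{proposition}\label{non1}
No graph in Table~\ref{tab1} is toroidal.
\end{proposition}
\begin{proof}
Block additivity handles $\T8$ and $\T{25}$. Take $X=\{x,y\}$. Three nonflat bridges need area $6>4$. The graph $\mu$ is not alternating, since it is not flat and uses only one corner $y$. So in $\T3$ or $\T6$ its region is an annulus whose sides are loops, and the other nonflat bridge lies in a matching annulus. This is impossible for the nonplanar graph $\kappa$, and it leaves no place for the edge $xy$.

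For the other graphs take $X=\{x,y,z\}$, so the total area is $6$. Evident $K_{3,3}$ minors show that $T_z$ does not fit the $z$-quadrilateral, that $Q_x$ and $S_{xy}$ fit only the $x$-quadrilateral, and that $\alpha,\beta,\gamma$ fit none. The last three therefore have area at least $3$. The sum of these bounds exceeds $6$ except in the following cases. In each of them we show that the sides cannot be matched.

\step{Three bridges among $T,S,Q$.} The regions are quadrilaterals. It cannot happen that exactly one has sides $yz$, since its two such sides would be glued together and close up a vertex. So the three types are all equal or all different, and three $x$-quadrilaterals leave no place for an edge $yz$. This excludes all eleven graphs.

\step{$\T{28},\T{31},\T{44},\T{60}$.} No side is a loop, so $\kappa$ or $\lambda$ lies in $xyxy$. Its four sides force both quadrilaterals to have type $x$ or $y$. As above the types agree and, if they are $x$, there is no edge $yz$. Neither $T_x,T_y$ nor $T_y,T_y,yz$ allows this.

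\step{Three stars and a bridge $B$.} If $B$ has area $3$, none of its sides is a loop or a circle, so its region is a pentagon. If its area is smaller, it also fits a pentagon. If $B$ fits the $z$-pentagon, then $B+xz+yz$ is alternating with roots $x,y$. An alternating graph becomes planar when a root is deleted. It does not contain $\mu$ or any graph that follows $*$ in Table~\ref{tab1}, since its union with $\kappa$ is toroidal. Both $S_{zx}$ and $Q_z+xz$ contain $\mu_{xy}$. So a bridge containing $S_{zx}$, $S_{zy}$ or $Q_z$ does not fit the $z$-pentagon. The three pentagons are now excluded as follows.
\[
\begin{array}{c|cccccc}
&\T5&\T9&\T{10}&\T{11}&\T{15}&\T{18}\\\hline
x&Q_x&S_{xy}&S_{xy}&S_{xy}&Q_x&Q_x\\
y&Q_y&B-z\text{ nonplanar}&S_{yx}&\mu_{xz}&\mu_{xz}&\mu_{xz}\\
z&Q_z&\T{13}&S_{zx}&\T{36}&\T{28}&\T{60}
\end{array}
\]
An entry $\mu_{xz}$ is contained in $B+xy+yz$. An entry $\T i$ is a minor of the union of $B+xz+yz$ and $\kappa$.

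\step{$\T{32},\T{33}$.} The regions are a triangle, a $z$-quadrilateral and a pentagon. Since $\gamma_z$ contains $S_{xy}$ and $S_{yx}$, the last is a $z$-pentagon. It has three sides $xy$, and the other regions have only one.
\end{proof}

\subsection{Homology}

\begin{lemma}\label{parallel}
Let $P$ be a marked graph, not necessarily three-connected, with no unmarked edge parallel to a marked one. Suppose that for each marked $X$, the graph $P-X$ is connected and adjacent to all of $X$. Assume that one of the following holds.
\begin{enumerate}
\item Two marked triangles are disjoint.
\item The marked triangles are $a'bc,ab'c,abc'$, on six distinct vertices.
\item The marked triangles are $abc,ade$, and their faces opposite $a$ are disjoint.
\item There are three marked triangles. They share a vertex $a$, their faces opposite $a$ are distinct, and their edges opposite $a$ do not form a triangle.
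\end{enumerate}
If $\hP$ is toroidal, then the marked triangles have a cover.
\end{lemma}
\begin{proof}
We work in the homology group $\mathbb Z_2^2$ of the torus. Two classes have odd intersection exactly when they are distinct and nonzero. Give each edge $xy$ of a marked triangle $X=xyz$, with twins $p,q$, the class $[xy]$ of the cycle $xpyq$. The three classes of $X$ sum to zero, and \emph{disjoint edges with nonzero classes have the same class}.

The rest of $\hP$ lies in one face of the $K_{2,3}$ on $X$, and this face meets $x,y,z$. The $K_{2,3}$ has one boundary walk or three. In the first case its three classes are distinct and nonzero, and we call $X$ \emph{cellular}. In the second, the face is an annulus bounded by, say, $xpyq$ and $xpzq$, while $ypzq$ bounds an empty disk. We then call $X$ \emph{annular}, with \emph{pivot} $x$ and class $h_X=[xy]=[xz]\ne0$. Consider the closed curve that runs from $x$ to $p$, across the disk to $q$, and back to $x$. It shows that
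\begin{equation}\label{odd}
\text{a cycle of $P-x$ has odd intersection with $h_X$ if and only if it uses the edge $yz$ of $X$.}
\end{equation}
Here marked edges are routed through twins. The cycles $upvq$ of other triangles that avoid $x$ have even intersection with $h_X$.

\step{All triangles are annular, with one class.} In (i), the disjoint triangles are annular with a common class $h$. An edge with class outside $\{0,h\}$ must join their pivots. A triangle cannot have exactly one such edge, so it has none.

In (ii), we may assume $h=[a'b]\ne0$, so $ab'c$ is annular with class $h$. One of $ab',b'c$ has class $h$, so a second triangle is annular with class $h$. The third has two edges that each miss one of these two.

In (iii), let $F,F'$ be the faces opposite $a$. If $abc$ is cellular, then $[de]=0$, and by~\eqref{odd} the boundary of $F'$ is nonzero. But it avoids $abc$, which is impossible. So both triangles are annular. If their classes differ, both pivots are $a$. Then~\eqref{odd} gives the disjoint boundaries of $F,F'$ distinct nonzero classes.

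In (iv), let $e_i$ and $F_i$ be the edges and faces opposite $a$. Suppose $[e_1]=[e_2]=0$. By~\eqref{odd} applied to $F_1$, the first two triangles have different classes. Then $[e_3]$ and the boundary of $F_3$ are zero, contrary to~\eqref{odd}. So at most one $[e_i]$ is zero. If $[e_3]=0$, then $[e_1]$ and $[e_2]$ equal the class of the third triangle. Suppose the first triangle is cellular and $[e_2]\ne0$. Then $e_2$ meets $e_1$, say $e_1=bc$ and $e_2=cd$, and $[e_2]=[ab]\ne[e_1]$. Hence $[e_3]\ne0$, so $b\in e_3$ and $[e_3]=[ac]\ne[e_2]$. Thus $e_3$ meets $e_2$, and the $e_i$ form a triangle. So all three triangles are annular. If their classes are not all equal, then no $[e_i]$ is zero, and one triangle differs in class from both others. Its pivot lies in all three $e_i$, which is impossible.

\step{Finding the cover.} Route marked edges through one fixed twin of each triangle. Call a face odd if its boundary has odd intersection with the common class. The number of odd faces is even. By~\eqref{odd}, for each triangle the face opposite its pivot is the only odd face that misses the pivot. If three triangles gave three different faces in this way, these faces and the three pivots would yield a plane $K_{3,3}$, each pivot reaching its own face through its triangle. If there are two such faces, they form a cover. If there is one, it forms a cover with any other odd face.
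\end{proof}

\begin{proposition}\label{non2}
No graph in Table~\ref{tab2} is toroidal.
\end{proposition}
\begin{proof}
Each row gives a three-connected marked graph to which Lemma~\ref{parallel} applies. The last column shows that no two faces contain all terminals; for $\T4$, note also that no face contains $x_1$ and $y_1$.
\end{proof}

\section{Obstructions that are not three-connected}\label{sec:conn}

Suppose that $G$ is an obstruction that is not listed. By Section~\ref{sec:non}, it has no listed minor. When we say that a configuration \emph{gives} $\T i$, we mean that it yields $\T i$ as a minor, and so cannot occur.

\begin{proposition}\label{conn}
The graph $G$ is three-connected.
\end{proposition}
\begin{proof}
Two nonplanar blocks give $\T8$ or $\T{25}$, so $G$ is two-connected. Suppose that $\{x,y\}$ is a cut. A nonplanar bridge on it contains $\kappa$ or $\lambda+xy$, as we see by taking two disjoint paths from $x,y$ to a subdivision of $K_{3,3}$. A planar nonflat bridge contains $\lambda$. Three nonflat bridges give $\T{42},\T{50},\T{71}$ or $\T{65}$. So there are two, $B$ and $B'$, and possibly the edge $xy$. By Section~\ref{sec:poly} we may assume that $B$ is not alternating. We have the following.
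\begin{enumerate}[label=(\alph*)]
\item $B$ does not contain $\mu+xy$, and if $B$ contains $\mu$ then $B$ is nonplanar. The same holds for $\mu_{yx}$.
\item $B-x$ and $B-y$ are planar.
\end{enumerate}
Indeed, if $B$ is planar then $B'$ is nonplanar or $xy$ is an edge, so a failure of (a) gives $\T3$ or $\T6$. If $B-y$ is nonplanar, then $B$ contains $\kappa_{xw}$ or $\lambda_{xw}+xw$, together with an edge $wy$. This gives $\T3,\T6$ or $\T8$.

\step{The graph $H=B+xy$ is three-connected.} Otherwise $H$ has a nonflat bridge $B''$ on a cut $\{u,v\}$ that avoids the edge $xy$. Take disjoint paths from $\{x,y\}$ to $\{u,v\}$; one is nontrivial. By (b), $B''$ is planar, so it contains $\lambda$ and $B$ contains $\mu$. A path of $B$ outside $B''$ that links the two paths can be contracted to $uv$ or $xy$ while keeping this $\mu$, contrary to (b) or (a). So $u$ or $v$ separates $x$ from $y$ in $B$. Then $B$ is planar by (b), contrary to (a).

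Also $H\ne V_8$. Deleting a diagonal from $V_8$ leaves an alternating graph, and deleting any other edge leaves a planar graph containing $\mu$.

\step{The triples of $H$.} Let $Y$ be a triple that misses $y$, and let $D$ be the component of $H-Y$ containing $y$. By (b), the other components are two twins. We claim that $Y=xuv$ for some $u,v$, and that no $u$--$v$ path has its interior in $D-y$. Suppose not. Assume first that some bridge of $B$ on $Y$, other than the twins, has three attachments. If $x\notin Y$, a minimal tree joining $Y$ in that bridge contains $x$ and $y$ by (b), and yields $\mu+xy$ or $\mu_{yx}+xy$. If $x\in Y$, contract $D$ to an edge $wy$, with the interior of the path in $w$. An edge of $B$ from $x$ to $w$ or $y$ contradicts (b) or (a). So all these bridges have two attachments. Then $B$ is planar by (b), and it contains $\mu$, contrary to (a). This proves the claim.

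The bridges of $H$ on a triple $xyz$ contain at most four stars, since five give $\T{12}$ or $\T{13}$. They are not all flat, since $B$ is not alternating. So apart from edges they are two stars and one bridge that contains only two stars. Take the frame of that bridge or, if there is no such triple, apply Lemma~\ref{frame} with $A=xy$. In both cases $B=\hP-xy$ for a three-connected marked graph $P$ with an edge $xy$. Every marked triangle contains $x$ or $y$. If it contains only one, its face opposite that vertex contains the other, and so its opposite edge is a cut edge of $P-\{x,y\}$.

Suppose that one marked triangle misses $y$ and another misses $x$. Contracting the part of $P-\{x,y\}$ between the two cut edges to a vertex $z$ shows that $B$ contains $T_x,T_y$. So we may assume that all marked triangles contain $x$. By Lemma~\ref{chain}, two have different faces opposite $x$. If both miss $y$, the same contraction yields $T_y,T_y,yz$. If one misses $y$, Lemma~\ref{pair}(i) yields $(xyz)^2,\beta_{xy}$. Otherwise we may assume that the only marked triangles are $xyz$ and $xyu$. Their faces opposite $y$ differ too, and Lemma~\ref{pair}(ii) yields $(xyz)^2,\alpha_z$ or $(xyz)^2,\gamma_z$. With $B'$, each of these gives a listed graph.
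\end{proof}

\section{Heavy triples}\label{sec:heavy}

In this section, edges are not counted as bridges. A triple of $G$ is \emph{light} if its bridges are two stars and one more bridge, and \emph{heavy} otherwise. Suppose that $X=xyz$ is heavy. Then for each bridge on $X$, the other bridges together contain three stars.

\begin{lemma}\label{kinds}
Let $B$ be a nonflat bridge on $X$, and suppose that the other marked triangles of its frame are light. Up to a permutation of $x,y,z$, it has one of the following kinds.
\begin{enumerate}
\item[$(T_z)$] $B$ fits the $x$- and $y$-quadrilaterals and contains $T_z$.
\item[$(Q_x)$] $B$ fits the $x$-quadrilateral and contains $Q_x$, $S_{xy}$ or $S_{xz}$.
\item[$(P_z)$] $B$ fits the $z$-pentagon and contains $\alpha_z$, $\beta_{xy}$, $\beta_{yx}$ or $\gamma_z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the frame. A marked triangle disjoint from $X$ gives $\T5$. If a marked triangle meets $X$ only in $x$, its face opposite $x$ contains $y$ or $z$, since otherwise Lemma~\ref{pair}(i) gives $\T3$.

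\step{Some vertex of $X$ lies in every marked triangle.} If three triangles meet $X$ in $xy$, $yz$ and $xz$, contracting $P-X$ gives $\T{10}$. So if the claim fails, there are triangles $Y=xuv$ and $Y'=yu'v'$ with $Y\cap X=\{x\}$ and $x\notin Y'$. Let $R$ be the part of the link of $x$ from the first neighbor of $x$ after $y$ to $z$, and define $R'$ for $y$ in the same way. Assume that they traverse $uv$ and $u'v'$ in this direction. Their first vertices are linked along the face on $xy$, and by planarity they visit their common vertices in the same order. If $v=v'$, they enclose the face of $Y$ opposite $x$, which then misses $y$ and $z$. So $v\ne v'$. Hence one of the final segments, say that of $R'$ from $v'$, misses the other path up to and including its marked edge. Contract this segment to $z$. Go back along $R'$ from $u'$, and along the face if necessary, until $R$ is met. Contract so that $u'$ becomes $u$ or $v$. The link of $x$ joins the other of $u,v$ to $z$ or $y$, which gives $\T{15}$.

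\step{If $x$ is that vertex, the triangles other than $X$ have the same face opposite $x$.} Otherwise the link of $x$ visits $y,u,v,u',v',z$ in order, where the marked edges $uv$ and $u'v'$ lie on different faces. Some path across the link then runs from its segment $[v,u']$ to $[y,u]$ or $[v',z]$. By symmetry we consider paths to $[y,u]$. One that does not end at $u$ gives $\T{18}$, on contracting $[v,u']$ and $[v',z]$. One that does not start at $v$ gives $\T{11}$, on contracting $[y,u]$ and $[v',z]$. So every such path runs from $v$ to $u$ or from $u'$ to $v'$. By three-connectivity $v=u'$, and some component inside the link is adjacent to $u,v,v'$. This gives $\T{10}$.

\smallskip
We may assume that this face $F$ contains $y$, so Lemma~\ref{chain}(ii) applies. Suppose $z\in F$. By Lemma~\ref{pair}, $B$ has kind $(Q_x)$ unless there is just one triangle besides $X$, say $xyu$, and the face on $xu$ contains $z$. In that case $B$ has kind $(T_z)$. Suppose $z\notin F$. If some triangle misses $y$, then $B$ contains $\beta_{xy}$. Otherwise there is just one, $xyu$. If the face on $xu$ misses $z$, then $B$ contains $\alpha_z$ or $\gamma_z$. If not, exchange $x$ and $y$ and use the case $z\in F$.
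\end{proof}

Contracting a star into one of its attachments shows that
\begin{equation}\label{mu}
\text{a star together with $Q_z$, $S_{zx}$ or $\beta_{xz}$ contains $\mu_{xy}+xy$.}
\end{equation}

\begin{lemma}\label{light}
In the frame of a bridge on $X$, every marked triangle other than $X$ is light.
\end{lemma}
\begin{proof}
Suppose that $Y$ is heavy. Outside the frame $P$ there are three stars on $X$ and three on $Y$. They give $\T8$ or $\T{25}$ unless $X$ and $Y$ share two vertices, so write $Y=xyu$. From any third marked triangle, three disjoint paths to $\{x,y,z,u\}$ give $\T9$ or $\T{13}$. Hence $P-xy$ is a plane graph in the quadrilateral $xzyu$, with nothing else attached.

The bridges on $X$ outside $P$ contain only three stars, since otherwise contracting a $z$--$u$ path gives $\T1$. So they are three stars, or a star and a bridge $B$ to which Lemma~\ref{kinds} applies. If $B$ has a kind $(P)$, we get $\T2,\T7$ or $\T{16}$. If it has kind $(Q_z)$, then~\eqref{mu} and the stars on $Y$ give $\T3$. So these bridges together fit the $z$-pentagon. By symmetry the bridges on $Y$ outside $P$ fit the $u$-pentagon. In (D2), open the diameter between the two pentagons into a quadrilateral $xzyu$. This embeds $G$ in the torus.
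\end{proof}

\begin{proposition}\label{noheavy}
The graph $G$ has no heavy triple.
\end{proposition}
\begin{proof}
Every nonflat bridge on $X$ has one of the three kinds. Suppose first that $B$ has kind $(P_z)$. Four more stars give $\T2,\T7$ or $\T{16}$. So by (D2), the other bridges are a star and a bridge $B'$ of kind $(Q_z)$ or of a kind $(P)$. If $B'$ has kind $(P_z)$, we get one of $\T{19},\T{14},\T{24},\T{20},\T{21},\T{37},\T{74}$. By symmetry $B'$ has kind $(Q_z)$ or $(P_y)$. Now $\alpha_y$ and $\gamma_y$ contain $S_{zx}$, and $\beta_{zx}$ contains $Q_z$. So $B'$ and the star contain $\mu_{xy}+xy$ or $\mu_{yx}+xy$ by~\eqref{mu}. If $B$ contains $\alpha_z$, $\beta_{xy}$ or $\beta_{yx}$, then $B-z$ contains $\kappa$ or $\lambda$, giving $\T3$ or $\T6$. So $B$ contains $\gamma_z$. Kind $(Q_z)$ then gives $\T{32}$ or $\T{33}$. For kind $(P_y)$ the same argument shows that $B'$ contains $\gamma_y$, and $\gamma_y,\gamma_z$ is $\T{35}$.

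Hence every bridge fits a quadrilateral. Seven stars give $\T1$, so by (D1) there are exactly three bridges, all nonflat. Assign the set $\{x,y\}$ to kind $(T_z)$ and $\{x\}$ to kind $(Q_x)$. By (D1), the three sets have no distinct representatives. If their union is $X$, they are $\{y,z\},\{x\},\{x\}$ up to symmetry, which gives $\T{68},\T{69},\T{70}$ or $\T{73}$.

So assume that all kinds are among $(T_z),(Q_x),(Q_y)$. By (D1), $yz$ is an edge or kind $(Q_y)$ occurs. Likewise $xz$ is an edge or kind $(Q_x)$ occurs. Replace each bridge by the graph that it contains. Since $S_{xy}$ contains $T_z+xz$, we can eliminate $S_{xy}$ and $S_{yx}$ while keeping both conditions. Suppose that $(Q_x)$ and $(Q_y)$ both remain. With $T_z$ they give $\T{49},\T{63}$ or $\T{67}$. Otherwise, say, $(Q_x)$ occurs twice. Since $Q_y$ and $S_{yz}$ contain $T_x$, the previous paragraph applies. Finally suppose that $(Q_y)$ does not occur, so $yz$ is present. Since $Q_x$ contains $T_z$, we get $\T{17},\T{56},\T{34}$ or $\T{72}$, unless all three bridges are $S_{xz}$. In that case each contains $T_y+xy$, which gives $\T{17}$.
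\end{proof}

\section{Two marked triangles}\label{sec:two}

Since $V_8$ is toroidal, $G$ has a triple, and all its triples are light. The frame $P$ of the nonflat bridge on one of them therefore satisfies $G=\hP$. By Lemma~\ref{suff}, the next theorem shows that $G$ does not exist.

\begin{theorem}\label{marked}
Let $P$ be a three-connected marked graph, other than the tetrahedron, whose marked triangles have no cover and no cross. Then $\hP$ has a listed minor or a nontoroidal proper minor. In particular, it is not toroidal.
\end{theorem}

The proof occupies this section and the next two. Let $P$ be a counterexample with the least number $m$ of marked triangles. A single triangle has a cover, and two triangles with a common edge have a cross.

\subsection{Two triangles with no common vertex}

Let $X=x_1x_2x_3$ and $Y=y_1y_2y_3$ be disjoint marked triangles. Every bridge of $P$ on $X\cup Y$, other than the edges of $X$ and $Y$, attaches to both. These bridges occur in a cyclic order, and their attachments advance monotonically around both triangles. The faces between consecutive bridges are the \emph{long} faces; they are the only faces that meet both $X$ and $Y$. Two vertices are \emph{joined} if one of these bridges attaches at both. An edge of $X$ or $Y$ lies on a long face unless its ends are joined, in which case it is \emph{blocked}.

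\begin{lemma}\label{disjoint}
No bridge attaches at all of $X$ or at all of $Y$. Moreover, $m\ge3$.
\end{lemma}
\begin{proof}
Suppose that a bridge attaches at all of $Y$. With three attachments in $X$ it gives $\T8$. With two, a path from the third vertex of $X$ to $Y$ gives $\T6$. With one, two disjoint $X$--$Y$ paths that avoid it give $\T4$. It follows that
\begin{equation}\label{block}
\text{if an edge of one triangle is blocked, its third vertex is not joined to all of the other triangle,}
\end{equation}
since this would give $\T6$.

Suppose $m=2$. For any $k,l$, the bridges at $x_k$ or $y_l$ together attach at all of $X$ or all of $Y$. For otherwise they attach within one edge of $X$ and one of $Y$, and the remaining bridges attach within $X-x_k$ and $Y-y_l$. Slitting the sphere along these edges draws each group in an annulus. Two quadrilaterals holding the twins join the annuli into a torus, contrary to Lemma~\ref{parallel}.

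Suppose that a bridge attaches at $x_1,x_2,y_2,y_1$, in this cyclic order. By symmetry each of $y_1,y_2$ is joined to $x_3$ or $y_3$. If $x_3$ is joined to both, it is joined to all of $Y$. If it is joined to $y_2$ but not $y_1$, then $y_1y_3$ is blocked and $y_2$ is joined to all of $X$. If it is joined to neither, then $y_3$ is joined to all of $X$. Each case contradicts~\eqref{block}. So every bridge has at most three attachments.

Number the vertices so that three disjoint paths link $x_i$ to $y_i$. Each bridge then attaches within some set $\{x_i,y_i,x_j,y_j\}$. Call $k$ a \emph{$Y$-index} if the bridges at $x_k$ or $y_k$ attach at all of $Y$, and define $X$-indices likewise. If $i$ and $j$ are $Y$-indices, then $y_iy_j$ is blocked, since otherwise bridges joining $x_i$ to $y_j$ and $x_j$ to $y_i$ would cross. By symmetry $1$ and $2$ are $Y$-indices, and a bridge attaches at $x_1,y_1,y_2$. If all edges of $Y$ are blocked, the three blocking bridges give $\T{43}$, or two of them share a vertex of $X$ and~\eqref{block} fails. Hence $3$ is an $X$-index. So for $i=1,2$, either $x_i$ is joined to $y_3$, or there are bridges on $x_3y_iy_3$ and on $x_ix_3y_i$. The second alternative cannot hold twice, as all edges of $Y$ would be blocked. If it holds for $i=1$ only, we get $\T{61}$. If it holds for $i=2$ only, or not at all, then~\eqref{block} fails at $x_1$ or at $y_3$.
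\end{proof}

\subsection{Two triangles with one common vertex}

Let $abc$ and $ade$ be marked, where the link of $a$ visits $b,c,d,e$ in order. Its segments from $c$ to $d$ and from $e$ to $b$ are the \emph{gaps} between the triangles. A gap is \emph{open} if its ends lie on a face with $a$. Otherwise it is \emph{closed}; its interior then contains a neighbor of $a$, and so contracts to a star. Let $F,F'$ be the faces on $bc,de$.

\begin{lemma}\label{one}
If the five vertices are distinct, then $m\ge3$.
\end{lemma}
\begin{proof}
Suppose $m=2$. There is no cross, so $F$ and $F'$ are disjoint. Let $K,K'$ be the components of $P-\{a,b,c,d,e\}$ containing the interiors of their rims. Then $K$ is adjacent to $d$ or $e$, and $K'$ to $b$ or $c$. If either is adjacent to $a$, we get $\T6$ when $K=K'$ and $\T3$ otherwise. So neither is. By planarity, $K\cup K'$ contracts, up to symmetry, to $ub,uc,uv,vd,ve$ or to $bcd,bde$. In both cases it contains the interior of a $b$--$e$ path and of a $c$--$d$ path. The interior of a closed gap lies in another component, so no path from it crosses these. Hence the ends of each gap lie on a common face. There is no cover, so both gaps are closed. This gives $\T{55}$ or $\T{35}$.
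\end{proof}

Thus $m\ge3$. Unmark some triangles and put a star inside each. The corresponding graph is a proper subgraph of $\hP$ with redundant edges added, so it is toroidal. By the choice of $m$, the remaining triangles have a cover or a cross. A new face inside a triangle can be replaced by the adjacent face of $P$. Therefore
\begin{equation}\label{sub}
\text{every proper subfamily of the marked triangles has a cover or a cross in $P$.}
\end{equation}
A face through $a$ contains only two neighbors of $a$. So for two triangles that share only $a$, this says:
\begin{equation}\label{gaps}
\text{if their faces opposite $a$ are disjoint, then one gap is open and the ends of each gap lie on a face.}
\end{equation}

\section{Three or more triangles with a common vertex}\label{sec:common}

\begin{proposition}\label{apex}
No vertex lies in all marked triangles.
\end{proposition}
\begin{proof}
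Suppose that $a$ does. In this proof, the edge and the face of a triangle are those opposite $a$. If there are only two such faces, they are disjoint and one carries two marked edges. Contracting the rest of its boundary to two vertices yields three stars. The interior of a rim of the other face is linked to one of these vertices, giving $\T3$. So there are at least three faces.

Consider three triangles with distinct faces. A face through $a$ contains edges of at most two of them. So a cover of the three consists of the face at an open gap $cd$ between two of them, $abc$ and $ade$, and the face of the third, which contains $b$ and $e$.

Suppose $m\ge4$, and take such a cover, by~\eqref{sub}. Let $F_3$ be the third face. Some fourth triangle has a face $F_4\ne F_3$, and by symmetry its edge lies between $e$ and the third edge. Then $F_3$ separates $F_4$ from $b$, and separates the face of $abc$ from the far end of the fourth edge. So the first, second and fourth triangles contradict~\eqref{sub}.

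Hence the marked triangles are $abc,ade,axy$, with distinct faces $F,F',F_0$. The link of $a$ visits $b,c,d,e,y,x$ in order, and the three gaps $cd,ey,xb$ may be single vertices. A face \emph{spans} a gap next to its edge if it contains both ends of the gap. There is no cover, so
\begin{equation}\label{span}
\text{if one of $F,F',F_0$ spans both gaps next to its edge, then the third gap is closed.}
\end{equation}

\step{Case 1: every gap is spanned.} A nontrivial gap is spanned from one side only. Call its end on the other side its \emph{hinge}; a trivial gap is its own hinge. Each rim contains a path between two hinges that avoids the rest of the gaps. If each face spans a nontrivial gap, contract these paths to two edges on the hinges to get $\T{59}$. Otherwise, say, $d$ and $e$ are hinges. The rims of $F$ and $F_0$ then contract to edges from $d$ and $e$ to the third hinge. If $x=b$, both other gaps are closed by~\eqref{span}, giving $\T{51}$. If not, we may assume that $F_0$ spans $xb$. Then $cd$ is closed, and contracting $ey$ gives $\T{30}$.

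\smallskip
So we may assume that $d\notin F$ and $c\notin F'$.

\step{Case 2: no face contains $b$ and $e$.} By~\eqref{gaps}, $F$ and $F'$ share a vertex $w$, which is interior to both rims. Suppose that $F$ meets the gap $ey$. If $y\in F$, the rims contract to edges from $y$ to $b,c,d,e$. With $bx$ this gives $\T{27}$, on the cut $\{a,y\}$. If $y\notin F$, contract the gap $xb$. The rims and the gap $ey$ then yield a vertex adjacent to $b,c,d,e,y$, giving $\T{44}$. So $F$ misses the gap $ey$, and likewise $F'$ misses the gap $xb$. Delete $a,c,d$ and these two gaps. The component containing $w$ is adjacent to $c$, $d$ and both gaps. As no face contains $b$ and $e$, it has a neighbor in these gaps other than $b$ and $e$, say in $xb$. Contract that neighbor to $x$, and contract $ey$. This gives $\T{40}$.

\step{Case 3: some face contains $b$ and $e$.} A curve through this face and $a$ separates $c,d$ from the triangle $axy$, which can share only $a,b,e$ with their side. If $c$ and $e$ also lie on a face, a second curve cuts off $d$ and the rim of $F'$. The component of $P-\{a,c,d,e\}$ containing the interior of that rim then yields a star $cde$.

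Suppose that the gap $cd$ is closed. By~\eqref{gaps}, $F$ meets $F'$. If $e\notin F$ and $b\notin F'$, their rims yield a vertex $bcde$, and we contract the other two gaps. This gives $\T{22}$ or $\T{26}$, according as the interior of the gap $cd$ is linked to that vertex or not. So let $e\in F$. The rim of $F$ contains a path between the gaps $ey$ and $xb$ whose ends are not $y$ and $x$. Thus we can contract to the edge $be$ together with either $(aex)^2,bx$ or $(aby)^2,ey$. If the interior of the gap $cd$ lies in the component of the star $cde$, these give $\T{57}$ and $\T{39}$. If not, the first gives $\T{52}$, and the second gives $\T{30}$ once the star is contracted into $c$.

Suppose that the gap $cd$ is open. By~\eqref{span} and symmetry, $b\notin F_0$. By~\eqref{gaps} for $axy$ and $abc$, either $F$ meets $F_0$ or some face contains $c$ and $y$. In view of the first curve, some face contains $c$ and $e$. So we have the star $cde$, and no face contains $d$ and $x$. If $y\ne e$, then $F_0$ meets $F'$ by~\eqref{gaps}, necessarily in $e$. So in any case $e\in F_0$. If $y=e$, the rim of $F_0$ yields a star $bex$, giving $\T{53}$. If $y\ne e$, it yields an edge $ex$, and contracting the star $cde$ into $c$ gives $\T{59}$.
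\end{proof}

\section{Three or more triangles with no common vertex}\label{sec:none}

\subsection{Reduction to three triangles}

\begin{lemma}\label{helly}
We have $m=3$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the family of marked triangles, and suppose $m\ge4$. Since $P$ is not the tetrahedron, some $\mathcal M-W$ has no common vertex. It has a cover $F,F'$ by~\eqref{sub}, and this misses a vertex $w$ of $W$. Through each triangle of $\mathcal M-W$ draw an arc between $F$ and $F'$, passing through one vertex and across the opposite edge, so that no two arcs cross. Then $W$ lies between two consecutive arcs. Let these pass through the vertices $x$ and $y$ of triangles $X$ and $Y$. Call the vertices and faces strictly between the two arcs \emph{inner}, and those strictly on the other side \emph{outer}. The faces $F,F'$ are neither.

Let $Z$ be a fourth triangle. A cover of a family including $W$ has an inner face through $w$. If the family includes $Z$, that face meets $Z$, necessarily in $x$ or $y$.

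Suppose that some $Z$ has $Z\cap\{x,y\}\subseteq\{x\}$. Then $\mathcal M-X$ has no common vertex, so it has a cover $F_1,F_2$. Here $F_1$ is inner and contains $w$ and $x$, and $F_2$ is the face of $Z$ opposite $x$. If $F_2$ is $F$ or $F'$, it contains $X-x$, and we have covered $\mathcal M$. So $F_2$ is outer. Hence $y\in W$, $y\ne x$, and $F_1$ is the face of $W$ opposite $y$. A cross of $\mathcal M-Y$ could only be at $x$. But the faces of $W,X,Z$ opposite $x$ would be inner, one of $F,F'$, and outer. So $\mathcal M-Y$ has a cover, and as before it consists of $F_2$ and $F_1$. These faces cover $\mathcal M$, a contradiction.

By symmetry, $x\ne y$ and every $Z$ has the form $xyz$. Since $\mathcal M-W$ has no common vertex, $y\notin X$ and $x\notin Y$. So $X$ and $Y$ have outer vertices $x'$ and $y'$. We claim that a face containing $x'$, $y'$ and one of $x,y$ contains $z$. If $x,y$ lie on different faces of the cover, the edge $xy$ separates $x'$ from $y'$, and there is no such face. If both lie on $F'$, then $z\in F$. The arc through $Z$ then separates $x$ from $y'$ unless $y'=z$, and $y$ from $x'$ unless $x'=z$. This proves the claim. No inner face contains both $x$ and $y$, so a cover of $\mathcal M-Z$ would cover $Z$. A cross of $\mathcal M-Z$ would be at an inner vertex. The opposite face of $W$ would be inner, so those of $X$ and $Y$ would coincide. By the claim, that face would contain all of $Z$. This contradicts~\eqref{sub}.
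\end{proof}

\subsection{Three triangles that meet pairwise}

\begin{lemma}\label{pairwise}
Two of the three marked triangles are disjoint.
\end{lemma}
\begin{proof}
Otherwise they are $a'bc,ab'c,abc'$, and $abc$ is a cycle. We consider bridges on the set of all terminals, other than marked edges.

\step{The triangles lie outside $abc$, and $a',b',c'$ are distinct.} The part of $P$ outside $abc$ is connected, and a bridge at all of $a',b',c'$ gives $\T{54}$. So we may assume that $b'$ is joined to $a'$ and to $c'$. It is not joined to $b$, as this gives $\T{23}$. Hence some face contains $a',b',c'$. If this face contains $b$, or if $abc$ bounds a face, we have a cover. Otherwise $a'$ is joined to $c'$ and there is a star inside $abc$, giving $\T{29}$.

If the triangles lie on one side and $a'=b'$, then the cycle $aba'$ separates $abc'$ from the other two. After renaming, the following case remains.

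\step{The triangle $a'bc$ lies inside $abc$ and the others lie outside.} Suppose that a bridge attaches at $a,a',b,c$. Together with the twins of $a'bc$ it contains $\kappa_{bc}$, and the outside contains $\mu_{cb}$. This gives $\T3$. So some face contains $a$ and $a'$, and therefore no face contains $b,c,b',c'$.

Let $b'=c'$. Then a star $bcb'$ lies outside. As there is no cover, the faces on $a'b$ and $a'c$ both miss $a$. So the inside contains $\gamma_a$ and the outside contains $\gamma_c$, giving $\T{35}$.

Let $b'\ne c'$. These vertices are joined, and a bridge at $b',c'$ and one of $b,c$ gives $\T{41}$. By planarity we may assume that $c'$ is not joined to $c$, so some face contains $b,b',c'$. It misses $c$, so $b'$ is joined to $b$. The face on $a'c$ misses $a$, so the inside contains $S_{cb}$, which is $\mu_{ba}$. The outside contains $\kappa_{ab}$, avoiding $c$. This gives $\T3$.
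\end{proof}

So let $X$ and $Y$ be disjoint, and let $Z$ be the third triangle. By~\eqref{sub}, $X,Y$ have a cover. Hence $Z$ has a vertex outside $X\cup Y$.

\subsection{Two triangles with a common edge}

\begin{lemma}\label{edge}
The triangle $Z$ has at most one vertex in each of $X$ and $Y$.
\end{lemma}
\begin{proof}
Otherwise we may write $Y=sty$ and $Z=stz$, both disjoint from $X=x_1x_2x_3$. Consider the bridges on all seven terminals. By Lemma~\ref{disjoint}, none joins $y$ to $z$. So all of them attach to $X$, and they occur in cyclic order between $X$ and the cycle $sytz$.

By symmetry, a cover of $X,Y$ consists of the face $F$ on $ty$ and a face $E$ at $s$. Neither contains $z$. Two covers of $X$ by four distinct faces alternate around $X$. So a cover of $X,Z$ that uses the face on $sz$ also uses $F$, and it would cover all three triangles. Hence a cover of $X,Z$ consists of the face $F'$ on $tz$ and a face $E'$ at $s$. Neither contains $y$.

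Suppose that $F$ and $F'$ both contain edges of $X$. These are then $x_1x_3$ and $x_3x_2$, where $t$ is joined to $x_3$. Since $x_2\in E$, the bridges between $F'$ and $E$ attach to $X$ only at $x_2$. The face on $sz$ misses $x_2$, as it would otherwise form a cover with $F$. So a bridge attaches at $s,z,x_2$. Likewise one attaches at $s,y,x_1$. Contracting $tx_3$ gives $\T{53}$.

So we may assume that $F\cap X=\{x_3\}$. Then $y$ and $t$ are joined to $x_3$, and $E$ contains $x_1x_2$, with $x_2$ on the side of $z$. Since $z\notin E$, the vertex $s$ is joined to $x_2$. If $x_3\notin F'$, then $z$ is joined to $x_2$ and $E'$ contains $x_1x_3$. Thus $s$ is joined to $x_1$ and $x_3$, giving $\T{48}$. So $x_3\in F'$. Then $y\notin E$, and $s$ is joined to $x_1$.

Suppose that one bridge attaches at $s,y,x_1,x_3$. If $z$ is joined to $x_2$, contracting $tx_3$ gives $\T{57}$. If not, $z$ is joined to $x_3$, and contracting $sx_2$ gives $\T{39}$. So there is no such bridge. If $x_2\notin F'$, the situation is symmetric in $y$ and $z$. Distinct bridges then join $y,z,t$ to $x_3$ and $s$ to $x_1,x_2$, giving $\T{44}$ on the cut $\{s,x_3\}$. If $x_2\in F'$, then $z$ is joined to $x_2$, and the face on $sy$ misses $x_1$. So a bridge attaches at $s,y,x_1$, giving $\T{66}$, or $s$ is joined to $x_3$, giving $\T{48}$.
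\end{proof}

\subsection{No two triangles with a common edge}

We return to the bridges and long faces of the pair $X,Y$. Let $K$ be the bridge containing the vertices of $Z$ outside $X\cup Y$. If $Z$ has an edge from $X$ to $Y$, we count it as part of $K$.

\begin{lemma}\label{long}
Every vertex of $Z$ outside $X\cup Y$ lies on a long face.
\end{lemma}
\begin{proof}
Suppose that $z$ does not. We may assume that $K$ attaches at $x_1$ and $x_2$. Take three disjoint $X$--$Y$ paths, and let $R$ be the one from $x_3$. By planarity, $R$ can end at an attachment of $K$ only if $K$ has four attachments. If in that case $R$ ends in $Z$, exchange the roles of $X$ and $Y$. The new path does not end in $Z$, since an edge of $Z$ cannot join diagonally opposite attachments of $K$. So we may assume that $R$ avoids $Z$.

Keep only $X,Y,K$ and the three paths, and contract $R$. This marked graph satisfies (i) or (ii) of Lemma~\ref{parallel}, and it yields a proper minor of $\hP$. So it has a cover. The face through $z$ lies within $K$. The other face contains a vertex of $Y$ that is not in $K$, so it is not the face on $x_1x_2$. Hence the face through $z$ contains $x_1$ or $x_2$. It was not long, so it misses $Y$. Then the other face contains all of $Y$, which is impossible.
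\end{proof}

\begin{lemma}\label{forced}
Suppose that $Y=yy_1y_2$ and $Z=yzz'$, and that $K$ attaches at $y_1$. Name $z$ so that the link of $y$ runs inside $K$ from $y_1$ to $z$ and then to $z'$. Then $z$ lies on just one long face $L$. This face contains $y_1$ and belongs to a cover of $X,Y$.
\end{lemma}
\begin{proof}
Of the two long faces beside $K$, the one through $y$ misses $z$. So $z$ lies on the other one, $L$, by Lemma~\ref{long}. Let $x$ be the attachment of $K$ in $X$ on the face through $y$. The link of $y$ contains a path from $z'$ to $x$, so $K$ contains $(xyz)^2,zy_1$. Write $X=xx_1x_2$ so that, starting from $L$, the other bridges advance along $x,x_1,x_2,x$ and along $y_1,y_2,y$. Since $yy_1$ is blocked, a cover of $X,Y$ has faces $F\ni y_1$ and $F'\ni y$. Suppose that $L$ lies in no cover.

\step{Case 1: $K$ attaches at $x_1$.} Then $x_1\in F$ and $x\in F'$. Since $F\ne L$, there is an edge $x_1y_1$. No long face contains $x,y,x_2,y_2$, so $x$ is joined to $y_2$ or $y$ is joined to $x_2$. In the first case, $x_2$ is joined to $y_2$, giving $\T{38}$, or to $y_1$, giving $\T{31}$ on the cut $\{x,y_1\}$. The second case is symmetric if the path from $z$ to $x_1$ along $L$ avoids the path from $z'$ to $x$. If it does not, then $K$ contains $(yzz')^2,zy_1,z'x,z'x_1$. Now $y_2$ is joined to $x_2$ or to $x_1$. Accordingly, contracting $x_1y_1$ gives $\T{58}$, or contracting $x_2y$ gives $\T{59}$.

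\smallskip
So $K$ has three attachments. Replacing it by $(xyz)^2,zy_1$ does not change which vertices of $X\cup Y$ lie on the long faces, and $L$ is still the only one through $z$. The result has no cover, so it is not toroidal by Lemma~\ref{parallel}. Hence $K$ already has this form. Since $F\ne L$, the bridge after $L$ attaches at $y_1$, and $y_2\notin L$.

\step{Case 2: $x_1\notin L$.} The bridge after $L$ joins $x$ to $y_1$, and no face contains $z$ and $x_1$. By~\eqref{gaps} for $X$ and $Z$, the face $E$ on $x_1x_2$ meets the face $yzy_1$. If $y_1\in E$, then $y_1$ is joined to $x_1$. Also $x_2$ is joined to $y_2$, since $\{x,y_1\}$ is not a cut. Contracting $x_2y_2$ gives $\T{23}$. So $y\in E$, and $y_2\notin E$ because $L,E$ is not a cover. Thus $y$ is joined to $x_1$ and $x_2$. Since $\{x,y\}$ is not a cut, $x_1$ is joined to $y_2$. We get $\T{45}$ if $x_1$ is joined to $y_1$, and $\T{58}$ if not.

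\step{Case 3: $x_1\in L$.} The bridge after $L$ joins $x_1$ to $y_1$, and the face on $yy_2$ misses $x_2$. If a bridge attaches at $x_2,y_2,y$, contracting $x_1y_1$ gives $\T{41}$. Otherwise $x$ is joined to $y_2$ or $y$ is joined to $x_1$. In the first case, two disjoint paths from $\{x_1,x_2\}$ to $Y$ in $P-x$ end at $y_1$ and $y_2$, giving $\T{38}$. In the second, $y_2$ is joined to $x_1$ and $x_2$ to $y$, giving $\T{45}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{marked}]
If $Z$ meets both $X$ and $Y$, then $K$ has a third attachment, say in $Y$. Lemma~\ref{forced} gives a cover of all three triangles. If the three triangles are disjoint, Lemma~\ref{long}, applied to each pair, puts every terminal on a face that meets all three. Three such faces would yield a plane $K_{3,3}$, so again there is a cover. Hence we may assume that $Y=yy_1y_2$ and $Z=yzz'$ are both disjoint from $X$.

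Suppose that $K$ attaches to $Y$ only at $y$. Then $Z$ and $Y$ lie in different bridges on $X\cup\{y\}$, attached at $y,x_1,x_2$ and at $y,x_2,x_3$, say. Each contains $Q_y$. If there is no third bridge, the two faces between them form a cover, by Lemma~\ref{long}. A third bridge joins $y$ to $x_2$, giving $\T{23}$, or to $x_1$ or $x_3$, giving $\T{38}$.

So Lemma~\ref{forced} applies to the pair $X,Y$. It also applies to the pair $X,Z$, with $z$ and $y_1$ exchanged and with the same face $L$. Let $L,F$ cover $X,Y$, and let $L,F'$ cover $X,Z$. Neither pair covers all three triangles, so $y_2\in F-L$, $z'\in F'-L$ and $F\ne F'$. Both faces contain $y$ and $X-L$. Thus $X-L$ is a single vertex $x$, and $xy$ is an edge. Follow $yx$, cross $X$ and $L$ to either $z$ or $y_1$, and return to $y$. These two closed curves show that no face contains $z'$ and $y_2$, and that the faces of $Y$ and $Z$ opposite $y$ can meet only in $x$. By~\eqref{gaps} both contain $x$, so $xz'$ and $xy_2$ are edges. Contract the paths along $L$ from $z$ and $y_1$ to $X$. This gives $\T{23}$, the final contradiction.
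\end{proof}

\section{Completion of the classification}\label{sec:end}

\begin{proposition}\label{minimal}
The listed graphs have no $K_5$ minor, and their proper minors are toroidal.
\end{proposition}
\begin{proof}
Each listed graph is a subgraph of a graph built from planar graphs by gluing along cliques of order at most three, so it has no $K_5$ minor. It remains to delete or contract one edge. At a twin, either operation amounts to deleting the twin, up to redundant edges. At any other vertex of degree three, contractions suffice, since a deletion is a subdivision of a subgraph of a contraction.

\step{Table~\ref{tab1}.} The claim is clear for $\T8$ and $\T{25}$. Apart from new edges between roots, one operation has the following effects.
\begin{itemize}
\item A star disappears. Each of $\kappa,\lambda$ becomes flat, and $\mu$ becomes flat or $\lambda$.
\item $T_z$ becomes flat or two stars. Each of $Q_x,S_{xy},S_{xz}$ becomes flat, $T_y$ or $T_z$.
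\item Each of $\alpha_z,\beta_{xy},\gamma_z$ becomes $\kappa$ or $\lambda$, or fits the $x$- or $y$-quadrilateral.
\end{itemize}
Before the operation, $\alpha_z,\beta_{xy},\gamma_z$ fit the $z$-pentagon by Lemma~\ref{chain}. Contracting an edge between roots leaves at most two nonflat bridges, each $\kappa$ or $\lambda$, or else (in $\T6$) one nonplanar block $K_{3,3}$. So the drawings of Section~\ref{sec:poly} apply directly, with two exceptions.

The first is the removal of the star from $\T{32}$ or $\T{33}$. This leaves a marked graph with two triangles, covered by the face on $xy$ and the face between the two single stars of $\gamma_z$. The second concerns the six graphs $(xyz)^3,B$. Removing one of the three stars leaves a marked graph with a cover in $\T5,\T{15}$, one with a cross in $\T{11},\T{18}$, and a subgraph of the graph of the tetrahedron in $\T{10}$. Removing a twin from $\T9$ leaves three stars and a bridge that fits a quadrilateral, or a graph drawn as in Lemma~\ref{light}. In the other five graphs, an operation in $B$ leaves something that fits a pentagon, directly or by Lemma~\ref{chain}.

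\step{Table~\ref{tab2}.} By Lemma~\ref{suff}, it is enough to observe the following in the plane drawing of each row, after deleting any edge parallel to a marked edge.
\begin{enumerate}[label=(\alph*)]
\item When one triangle is unmarked, the others have a cover or a cross.
\item When a single star is replaced by a triangle, the new face belongs to a cover. The exceptions are $bcd$ and $bde$ in $\T{35}$, which yield a cross.
\item Contracting any other unmarked edge yields a cover or a cross, or leaves a terminal adjacent only to one pair of twins. In the last case the twins are a flat bridge, and (a) applies.
\item Deleting an unmarked edge whose ends have degree at least four in $\hP$ yields a cover or a cross.
\end{enumerate}
Each row has at most seven edges to which (c) and (d) apply. We show the inspection for $\T{48}$, which has seven vertices and six unmarked edges; the other rows are read in the same way. The triangles $sty,stz$ have a cross. The following pairs of faces miss only $z$, only $y$ and only $x_1$, respectively:
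\[
tyx_3,\ sx_1x_2;\qquad tzx_2x_3,\ sx_1x_2;\qquad tzx_2x_3,\ syx_3.
\]
This gives (a), and gives covers after contracting $zx_2$, $yx_3$ or $sx_1$. Contracting $sx_2$ leaves $z$ with only its twins, and contracting $sx_3$ or $tx_3$ does the same to $y$. Deleting $sx_2$, $sx_3$ or $tx_3$ creates a face $szx_1x_2$, $syx_1x_3$ or $tyzx_2x_3$. These form covers with $tyx_3$, $tzx_2x_3$ and $sx_1x_2$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed graphs are obstructions by Propositions~\ref{non1}, \ref{non2} and~\ref{minimal}. By Propositions~\ref{conn} and~\ref{noheavy}, an unlisted obstruction would be $\hP$ for a three-connected marked graph $P$. This contradicts Lemma~\ref{suff} and Theorem~\ref{marked}.
\end{proof}

\section{Further remarks}

Lemma~\ref{suff} and Theorem~\ref{marked} also describe the toroidal graphs of the form $\hP$. For a three-connected marked graph $P$ of any size, $\hP$ is toroidal if and only if the marked triangles have a cover or a cross, or $P$ is the tetrahedron.

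Ulrigg~\cite{Ulr} derives from Theorem~\ref{main}, by a further computer search, the $381$ topological obstructions for the torus with no $K_5$ minor. We have not replaced that search.

\end{document}
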